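# A short proof of Liu's zero-free half-plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\beta_*$ be the supremum of $1/2$ and the real parts of the zeros of all finite-order Hecke $L$-functions over $\mathbb Q(\sqrt{-3})$.

**Known results.** OpenAI [O] proved $\beta_*\le 7/8$, and Liu [L] improved this to $B_{\rm new}=0.874957019\ldots$. Xu and Sang [XS] reached $0.8748867$, and Liu [L2] extended their argument to all number fields. The smallest constants I know for this family are Liu's $0.874468\ldots$, quoted in [CW], and Chang and Wang's $0.874462\ldots$ [CW], which assumes Liu's results. Each of these proofs adds further steps to the full argument of [O]. (A proof of GRH for Dirichlet $L$-functions has been announced by Alpöge, as reported in arXiv:2609.16048. I have not seen it and do not use it.)

**Theorem.** *We have $\beta_*\le B:=\frac78-\frac1{12000}=0.874916\ldots$. Hence every finite-order Hecke $L$-function over $\mathbb Q(\sqrt{-3})$, and every Dirichlet $L$-function, is zero-free for $\Re s>B$.*

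Since $B<B_{\rm new}$, this contains the main theorem of [L].

**What is new** is the proof, not the constant. Liu's proof draws on some sixty statements of [O]. It reopens the induction behind a fourth-moment estimate, iterates infinitely often, and uses 37 computer-checked inequalities. The proof in [XS] also assumes the $7/8$ theorem, imports the main construction and zero detector of [O], and needs parameter certificates.

Apart from classical facts, I quote only a Voronoi formula and two mean-value bounds from [O], in their printed ranges. Both earlier proofs need these three results too. Everything else is proved here. I use neither the $7/8$ theorem, nor its $11/12$ precursor, nor any result of [L] or [XS]. Three changes make this possible.

1. The basic average is defined after Poisson summation. Its local factors come from one Gauss-sum identity, and one contour argument handles all nonprincipal terms.
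2. A single pointwise majorant replaces the zero classes, amplitude classes and separate norm ranges.
3. Cauchy–Schwarz makes the final inequality linear, so it can be checked by hand.

The architecture is that of [O]: the compensated average, the two large sieves, simultaneous large values and sixth-power amplification. Lemmas 2–5 are streamlined forms of arguments there. Applying the fourth moment to the numerator, with the contour of Lemma 6, is the idea of [XS].

## 2. Notation and quoted results

Let $\mathcal O=\mathbb Z[e^{2\pi i/3}]$, $\lambda=\sqrt{-3}$ and $e(z)=\exp(2\pi i\operatorname{Tr}(z/\lambda))$, and let $N$ be the norm. Fix a finite-order Hecke character $\eta$. Let $\mathcal S$ consist of the primes dividing $6$ or the conductor of $\eta$, together with all primes of norm below a large constant.

Call an element *good* if it is $\equiv1\pmod 3$ and prime to $\mathcal S$. Every ideal prime to $\mathcal S$ has exactly one good generator. Sums, including those defining $L$-functions, run over good elements unless stated otherwise. The letter $p$ denotes a good prime, and $q=Np$.

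Let $\chi_n(x)=(x/n)_6$. All its powers, including the zeroth, vanish when $(x,n)\ne1$. Put
$$g(n,k)=\sum_{x\bmod n}\chi_n(x)e(kx/n),\qquad \gamma_j(n)=Nn^{-1/2}\sum_{x\bmod n}\chi_n(x)^je(x/n).$$
If $A=nb^3$ with $n$ squarefree, put $\tau(A)=\gamma_2(n)Nb^{1/2}\bar A/|A|$. Otherwise put $\tau(A)=0$.

**Classical facts** (see [O, Lemmas 4.1–4.4]). The map $\chi_\bullet(u):n\mapsto\chi_n(u)$ is a ray class character whose conductor has norm $\ll N\operatorname{rad}u$. It is ramified at $p$ exactly when $6\nmid v_p(u)$. There are a periodic symmetric bicharacter $R=\pm1$ and a periodic unimodular function $G$ such that
$$\chi_b(a)=R(a,b)\chi_a(b),\quad G(ab)=G(a)G(b)R(a,b),\quad \gamma_1(p)\gamma_2(p)=-G(p)\,p/|p|.\tag{1}$$
Fix a sixth power $\mathfrak q$, composed of primes of $\mathcal S$, that is a period for goodness, $\eta$, $R$, $G$, and $\chi_\bullet(u)$ whenever $u$ has no good prime factor. The letter $\nu$ denotes a character of the good classes modulo $\mathfrak q$.

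**Parameters.** Let $Z\to\infty$ and
$$\ell=0.167,\quad h=\tfrac{19}{24},\quad P=Z^\ell,\quad U=Z^h,\quad Y=U/P^2,\qquad\text{so that } B=\tfrac{11}{12}-\tfrac\ell4 .$$
Put $\kappa=\max(\frac34,2\beta_*-1)$ and $\theta=1/(6\kappa)\in[\frac16,\frac29]$. Let $\varepsilon$ be a small absolute constant and $K\ge1/\varepsilon$ a large integer, both independent of $\eta$.

Fix a smooth $V\ge0$ supported in $[\frac12,2]$ with $\sum_{j\ge0}V(y/2^j)=1$ for $y\ge1$. Fix nonzero smooth $V_1,\dots,V_K\ge0$ with disjoint supports in $[1,2]$, and put $P_0=P^{1/K}$. The letter $W$ denotes a function in $C_c^\infty(0,\infty)$, and $\widehat W$ is its Mellin transform.

I write $X\lesssim X'$ for $|X|\le Z^{o(1)}X'$. Constants in exponents $O(\varepsilon)$ are absolute. Other constants may depend on $\eta,\varepsilon,K$ and on finitely many derivatives of the weights, so variables may be separated by Mellin inversion.

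**Large sieves** [GL, Theorem 1.1], [HB, Theorem 2]. Let $k$ be good and $n\equiv1\pmod3$, both squarefree, with norms at most $N_1,N_2\le Z^{O(1)}$. The matrix $(\chi_k(n)^3)$ has squared operator norm $\lesssim N_1+N_2$. The matrix $(\chi_k(n)^2)$ has squared operator norm $\lesssim N_1+N_2+(N_1N_2)^{2/3}$.

**(T) The Voronoi formula for the cubic theta function** [O, Proposition 5.1]; compare [DR]. Let $\mathcal P$ be a finite set of good primes with exponents $0\le j_p\le5$. For $X>0$, the sum
$$\sum_A\frac{\tau(A)\nu(A)}{\sqrt{NA}}\prod_{p\in\mathcal P}\chi_p(A)^{j_p}\,W\Big(\frac{NA}X\Big)$$
equals a sum of terms
$$\prod_{p\in\mathcal P,\,p\nmid\mathfrak r}\Big(1-\frac1q\Big)\prod_{p\mid\mathfrak r}\omega(p,j_p)\chi_p(\mathfrak r/p)^{2j_p+2}\sum_{0\ne x\in\mathcal O}\frac{\vartheta(x)}{\sqrt{Nx}}\prod_{p\mid\mathfrak r}B_p(x)\,W^\sharp\Big(\frac{c_\iota XNx}{N\mathfrak r^2}\Big).$$
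The terms are indexed by $\iota$ in a fixed finite set and by the products $\mathfrak r$ of those subsets of $\mathcal P$ that contain every $p$ with $j_p\ne0$. Here:

- $c_\iota>0$ and $|\omega|=1$. The functions $\omega,\vartheta$ depend only on $\nu$, $\iota$ and the class of $\mathfrak r$ to a fixed modulus.
- $\vartheta$ is supported on unit multiples of $\lambda^inb^3$, with $n,b\equiv1\pmod3$ and $n$ squarefree. There $\vartheta\ll3^{i/6}Nb^{1/2}$.
- $B_p(x)$ is $q^{-1/2}\bar\chi_p(x)^2$ if $j_p=0$, is $q^{-1/2}(q1_{p\mid x}-1)$ if $j_p=4$, and is $\bar\chi_p(x)^{j_p+2}$ otherwise.
- $W^\sharp(y)=\frac1{2\pi i}\int_{(0)}\widehat W(-t)\frac{\Gamma(5/6+t)\Gamma(7/6+t)}{\Gamma(5/6-t)\Gamma(7/6-t)}y^{-t}\,dt$.

**Two mean values** [O, Lemmas 17.1 and 18.1]. Let $\psi$ be $\bar\chi_\bullet(u)$ or $\eta\bar\chi_\bullet(u)$. Put
$$M_\psi(r,s)=Z^{-r/2}\sum_n\mu(n)\psi(n)V\Big(\frac{Nn}{Z^r}\Big)\Big(\frac{Nn}{Z^r}\Big)^{-s},\qquad Q_i(u)=P_0^{-1/2}\sum_p\bar\chi_p(u)V_i\Big(\frac q{P_0}\Big).$$
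Define $S_\psi$ like $M_\psi$ but without $\mu$. For $J\subseteq\{1,\dots,K\}$ put $Q_J=\prod_{i\in J}Q_i$ and $z=|J|\ell/K$. Let $K$ be large in terms of $\varepsilon$ alone, and let $0\le d,r\le2$ and $|\Re s|\le2$. Then
$$\sum_{0<Nu\le Z^d}|M_\psi(r,s)Q_J|^2\ll Z^{d+\varepsilon}(1+|s|)^{A_0}\quad\text{if } r+2z\le d,\ 2r+8z\le3d,\tag{M}$$
$$\sum_{Nu\le Z^d}|S_\psi(r,s)|^4|Q_J|^2\ll Z^{d+\varepsilon}(1+|s|)^{A_0}\quad\text{if } z=0\text{ or }2r+6\kappa z\le d.\tag{S}$$
In (S), $u\ne1$ is sixth-power-free. The exponent $A_0$ may depend on $\eta,\varepsilon,K$.

The strict margins that [O] requires in (M) are obtained by enlarging $d$ by $\varepsilon/2$. For (S), [O] requires $\frac34\le\kappa\le1$ and $\beta_*\le(1+\kappa)/2$, which hold by our choice of $\kappa$.

## 3. The average and its Euler product

For $H\in\mathcal O$ define
$$F(v,A;H)=\sum\chi_v(x)g(A,y),\qquad F'(v,A;H)=\sum\chi_v(x)\bar\chi_A(y),$$
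both sums being over $x\bmod v$ and $y\bmod A$ with $xA+yv\equiv H\pmod{vA}$. Put
$$C(v,A;H)=\tau(A)\eta(A)\bar G(A)R(v,A)F(v,A;H)/\sqrt{NA}.$$
The average to be estimated in two ways is
$$I=\sum_{p_1,\dots,p_K}\prod_iV_i\Big(\frac{q_i}{P_0}\Big)\sum_{ff'=p_1\cdots p_K}\mu(f')\bar\eta(f)\sum_{\substack{H,v,A\\ f\mid A}}C(v,A;H)V\Big(\frac{NH}U\Big)V\Big(\frac{N(f'v)}Y\Big)W\Big(\frac{NA}{ZNf}\Big).$$

**Lemma 1.** *For fixed $H$, both $C(v,A;H)$ and $R(v,A)F'(v,A;H)$ are multiplicative in the pair $(v,A)$.*

*Proof.* Replacing $H$ by $tH$, with $(t,vA)=1$, multiplies $F$ and $F'$ by $\chi_v(t)\bar\chi_A(t)$.

Let $v=v_1v_2$ and $A=A_1A_2$ with $(v_1A_1,v_2A_2)=1$. Write $x/v=x_1/v_1+x_2/v_2$ and $y/A=y_1/A_1+y_2/A_2$. Then $\chi_v(x)=\chi_{v_1}(x_1v_2)\chi_{v_2}(x_2v_1)$, and likewise for $\chi_A(y)$, while $g(A,y)=g(A_1,y_1)g(A_2,y_2)$. The congruence splits in two, with right sides $H/(v_2A_2)$ and $H/(v_1A_1)$. Hence
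$$F'=F_1'F_2'R(v_1,A_2)R(v_2,A_1),\qquad F=F_1F_2R(v_1,A_2)R(v_2,A_1)R(A_1,A_2)\chi_{A_1}(A_2)^2.$$
Now use $\tau(A)=\tau(A_1)\tau(A_2)\chi_{A_1}(A_2)^4$ and (1). ∎

Let $E_p=\sum_{k,l\ge0}C(p^k,p^l;H)q^{-kw-ls}$, let $E_p^*$ be its part with $l\ge1$, and put $\widetilde E_p=\bar\eta(p)q^sE_p^*-q^{-w}E_p$. Mellin inversion gives
$$I=\sum_HV\Big(\frac{NH}U\Big)\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\widehat W(s)\widehat V(w)Z^sY^wD_H(s,w)\,ds\,dw,\tag{2}$$
$$D_H=\sum_{p_1,\dots,p_K}\prod_iV_i(q_i/P_0)\widetilde E_{p_i}\prod_{p\ne p_1,\dots,p_K}E_p .$$

Put $g_l(y)=\sum_{x\bmod p}\chi_p(x)^le(xy/p)$ for $y\in\mathcal O$, and $g_l(y)=0$ otherwise. Let $l\ge1$. Then $F(1,p^l;H)=g(p^l,H)=q^{l-1}g_l(H/p^{l-1})$. For $k\ge1$ it follows that $F(p^k,p^l;H)$ vanishes unless $H=p^lH'$, and then
$$F(p^k,p^l;H)=q^{l-1}\sum_{y\bmod p}\chi_p(H'-yp^{k-1})^kg_l(y)=\begin{cases}q^{l-1}g_1(-1)g_{l-1}(H'),&k=1,\\0,&k\ge2.\end{cases}$$
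For integral $y$ we have $|g_l(y)|=\sqrt q\,1_{p\nmid y}$ if $6\nmid l$, and $g_l(y)=q1_{p\mid y}-1$ if $6\mid l$. Also $|\tau(p^l)|=q^{\lfloor l/3\rfloor/2}$, except that $\tau(p^l)=0$ for $l\equiv2\pmod3$.

Put $j=v_p(H)$. Up to coefficients of modulus at most $1$, the terms of $E_p^*$ with $l\le6$ are therefore:

| condition | terms |
|---|---|
| $j=0$ | $q^{-s}$ |
| $j=1$ | $q^{-s-w}$ |
| $j\ge2$ | $q^{1-s-w}$ |
| $j=2$ | $q^{3/2-3s}$ |
| $j=3$ | $q^{2-4s},\ q^{2-3s-w}$ |
| $j=4$ | $q^{5/2-4s-w}$ |
| $j=5$ | $q^{3-6s}$ |
| $j\ge6$ | $q^{4-6s}$ |
| $j=6$ | $q^{4-6s-w}$ |

Increasing both $l$ and $j$ by $6$ multiplies a term by $q^{4-6s}$.

If $p\nmid H$, put $x_p=\chi_p(H)q^{-w}$ and $y_p=\eta(p)\bar\chi_p(H)q^{-s}$. By (1), $E_p^*=-y_p$. So for $\Re s\ge\frac12$ and $\Re w>0$,
$$E_p=\frac1{1-x_p}-y_p=\frac{1-y_p}{1-x_p}\Big(1+\frac{x_py_p}{1-y_p}\Big),\qquad\frac{\widetilde E_p}{E_p}=-\bar\chi_p(H)+O(q^{-\Re s}).\tag{3}$$

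**Lemma 2.** *Let $H=ua^6$ with $u\ne1$ sixth-power-free, and put $\mathcal L=L(w,\chi_\bullet(u))/L(s,\eta\bar\chi_\bullet(u))$. Then $D_H/\mathcal L$ is holomorphic for $\Re s>\frac12$, $\Re w>0$, $\Re(s+w)>1$. If $\Re w=\frac12-y$ with $0\le y\le\frac14$, and $\Re s\ge\frac12+y+\varepsilon$, then*
$$D_H/\mathcal L\lesssim Na\,\Big(\frac{Nu}{N\operatorname{rad}u}\Big)^{y}P^{1/2}\prod_i\max(1,|Q_i(u)|).$$

*Proof.* By (3), $\prod_{p\nmid H}E_p$ is $\mathcal L$ times an absolutely convergent product of size $\lesssim1$. The primes $p_i\nmid H$ contribute $-P_0^{1/2}Q_i(u)+O(P_0^{1/2})$ to the $i$th sum.

For $p\mid H$ we have $E_p=1+E_p^*$, and the table gives
$$E_p\ll jq^{\lfloor j/6\rfloor},\qquad\widetilde E_p\ll jq^{\lfloor j/6\rfloor+1/2},$$
with one exception. If $p^2\mid u$, the term $q^{1-s-w}$ costs a further factor $q^y$ in $\widetilde E_p$. Multiplying these bounds proves the lemma. ∎

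## 4. An upper bound for $I$

In this section $m$ runs over all of $\mathcal O$, and all lengths are $Z^{O(1)}$.

**Lemma 3.** *Let $v$ run over one class modulo $\mathfrak q$. If $\Delta=Y'^2/X$ lies in $[1,Y'^{3/4}]$, then*
$$\sum_{Nm\le X}\Big|\sum_v\frac{g(v,m)}{Nv}W\Big(\frac{Nv}{Y'}\Big)\Big|^2\lesssim X\Delta^{1/6}.$$

*Proof.* Majorize the range of $m$ by a Gaussian, open the square and apply Poisson summation. The result is $XY'^{-2}\sum_{k\in\mathcal O}\sum_{v,v'}F'(v,v';k)$, with a smooth weight confining $Nv,Nv'\asymp Y'$ and, up to negligible tails, $Nk\lesssim\Delta$.

Counting solutions of the congruence gives $|F'|\le N((v,v'))1_{(v,v')\mid k}$. Also $F'(v,v';0)=0$ unless $v=v'$. So each $k$ contributes $\lesssim Y'^2$. Use this for $k=0$ and for the $\lesssim\Delta^{1/6}$ values of $k$ whose good part is a sixth power.

For other $k$, note that $R(v,v')$ is constant, and detect the classes by characters $\nu,\nu'$. By Lemma 1, the Dirichlet series in $v,v'$ is $L(w,\nu\chi_\bullet(k))L(w',\nu'\bar\chi_\bullet(k))$ times an Euler product. For $\Re w,\Re w'>\frac12$ its factors are $1+O(q^{-\Re(w+w')})$ at $p\nmid k$ and $O(v_p(k))$ at $p\mid k$.

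Both $L$-functions are entire. Shifting to just right of $\frac12$ and using the convexity bound gives a contribution $\lesssim Y'Nk^{1/2}$. Finally $Y'\Delta^{3/2}\le Y'^2\Delta^{1/6}$. ∎

**Lemma 4.** *Let $a(f)$ be bounded and supported on squarefree $f$ with $Nf\asymp P'$. If $XP'\lesssim Z$, then*
$$\sum_{0<Nm\le X}\Big|\sum_fa(f)\sum_{A:\,f\mid A}\frac{\tau(A)\nu(A)\chi_A(m)}{\sqrt{NA}}W\Big(\frac{NA}{ZNf}\Big)\Big|^2\lesssim X+X^{1/2}Z^{1/4}P'^{3/4}.$$

*Proof. Step 1: a sieve inequality.* Let $k,f$ be good and squarefree, with $Nk\asymp X_1$ and $Nf\asymp\Lambda$. Let $n,b$ be as in (T), with $Nn\asymp N_1$, $Nb\asymp N_2$ and $N_1N_2\lesssim X_1$. For bounded $a,a'$ I claim that
$$\sum_k\Big|\sum_{\substack{f,n,b\\(f,kb)=1}}\frac{a(f)a'(n,b)}{\sqrt{N(fn)}\,Nb}\chi_k(nb)^3\bar\chi_f(n)^2\Big|^2\lesssim X_1\Big(1+\frac\Lambda{(N_1N_2^3)^{1/3}}\Big).\tag{4}$$

Detect coprimality by Möbius sums over $d_1\mid(f,k)$ and $d_2\mid(f,b)$. We may assume $(d_1,d_2)=1$, since otherwise $\chi_k(b)=0$. Apply Cauchy–Schwarz in $d_1\mid k$, and in $d_2$ with weights $1/Nd_2$. This moves both sums outside the square at a cost $\lesssim Nd_2$.

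The $f$-sum becomes $\phi(n)=\sum_{f:\,d_1d_2\mid f}a(f)Nf^{-1/2}\bar\chi_f(n)^2$. By the cubic sieve,
$$\sum_n|\phi(n)|^2\lesssim\big(N_1+\Lambda+(N_1\Lambda)^{2/3}\big)/N(d_1d_2).$$
Write $b=d_2b'$ and $nb'=yt^2$ with $y$ squarefree. Cauchy–Schwarz in $t$ with weights $1/Nt$, followed by the quadratic sieve, bounds the $k$-sum by
$$\lesssim X_1N_1^{-1}N_2^{-2}\sum_n|\phi(n)|^2\sum_{b'}Nt.$$
If $b'=b_0t_0^2$ with $b_0$ squarefree, then $t=t_0\cdot(n,b_0)$. So the inner sum is $\lesssim N_2/Nd_2$. Summing over $d_1,d_2$ gives $X_1(N_1+\Lambda+(N_1\Lambda)^{2/3})/(N_1N_2)$, which proves (4).

*Step 2: Voronoi summation.* Write $m=m_0k$, where $k$ is the product of the good primes dividing $m$ exactly once. Fix $m_0$, the residue class of $k$, and a dyadic range $Nk\asymp X_1\ll X/Nm_0$.

Only $f$ prime to $m$ contribute. Use reciprocity for $\chi_A(m)$, write $1_{f\mid A}=\prod_{p\mid f}(1-\chi_p(A)^0)$, and apply (T). We obtain terms with $f=f_1f_2$ and $\mathfrak r=k\mathfrak r_0f_1$, weighted by $\mu(f_1)/Nf_2$, where $\mathfrak r_0^2\mid m_0$. At a cost $\lesssim1$, fix $\iota,\mathfrak r_0,f_2$ and the class of $f_1$. Then $Nf_1\asymp\Lambda\ll P'$.

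The phase coupling $k$ and $f_1$ is $\chi_k(f_1)^4\chi_{f_1}(k)^2$, which equals $1$ by (1). The primes of $kf_1$ contribute $Nf_1^{-1/2}\chi_k(x)^3\bar\chi_{f_1}(x)^2$. Those of $\mathfrak r_0$ contribute a function of $x$ bounded by $Nm_4^{1/2}$, where $m_4$ is the product of the good primes with $p^4\mid m_0$.

Since $W^\sharp$ decays rapidly, we may assume
$$Nx\lesssim N_*:=\frac{(X_1\Lambda N\mathfrak r_0)^2}{ZP'}\ll X_1\frac{XP'}Z\lesssim X_1.$$
Fix the unit and the power of $\lambda$ in $x$, and the dyadic sizes $N_1,N_2$ of $Nn,Nb$. Separate variables by moving the integral for $W^\sharp$ to $\Re t=-\frac14$. By (4), the mean square over $k$ is
$$\lesssim Nm_4\Big(\frac{N_1N_2^3}{N_*}\Big)^{1/2}X_1\Big(1+\frac\Lambda{(N_1N_2^3)^{1/3}}\Big)\lesssim Nm_4\,X_1\big(1+\Lambda N_*^{-1/4}\big)\ll Nm_4\big(X_1+X_1^{1/2}Z^{1/4}P'^{3/4}\big).$$
The good part of $m_0$ is powerful, so $\sum_{m_0}Nm_4/\sqrt{Nm_0}\ll\prod_{q\le X}(1+O(1/q))\lesssim1$. Summing over $m_0$ completes the proof. ∎

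Now apply Poisson summation to the $H$-sum in $I$. By definition,
$$\sum_{H\bmod vA}F(v,A;H)e(-mH/vA)=g(v,-m)\chi_A(m)NA.$$
Split $H=\mathfrak qH_1+vAH_2$ modulo $\mathfrak qvA$, and recall that $\mathfrak q$ is a sixth power. This gives
$$\sum_HC(v,A;H)V\Big(\frac{NH}U\Big)=U\eta(A)\bar G(A)R(v,A)\sum_m\varphi(m)\frac{g(v,-m)}{Nv}\frac{\tau(A)\chi_A(m)}{\sqrt{NA}}\widetilde V\Big(\frac{UNm}{N(\mathfrak qvA)}\Big).$$
Here $\varphi$ is bounded and independent of $v,A$, and $\widetilde V$ is the radial Fourier transform of $V$. The term $m=0$ vanishes because $A\ne1$.

Fix $f'$ and put $D=Nf'$, $Y'=Y/D$, $P'=P/D$. Then $m$ is effectively confined to $Nm\lesssim X:=Z/(PD^2)$. We have
$$\Delta=U^2/(ZP^3)=Z^{0.082\ldots},\qquad Y'\gg Z^{0.29},\qquad Z^{1/4}P'^{3/4}X^{-1/2}=(P^5D/Z)^{1/4}\le D^{1/4}.$$
Split $v,A$ into classes modulo $\mathfrak q$, separate variables in $\widetilde V$, and apply Cauchy–Schwarz in $m$. By Lemmas 3 and 4, this $f'$ contributes $\lesssim UX\Delta^{1/12}D^{1/8}$. The sum over $f'$ converges, so
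$$I\lesssim (UZ/P)\Delta^{1/12}=YPU^{1/6}Z^{B}.\tag{5}$$

## 5. The nonprincipal terms

Assume from now on that $\beta_*>B$. Let $I_1$ be the part of (2) in which $H=ua^6$ with $u\ne1$ sixth-power-free. We prove
$$I_1\ll YPU^{1/6}Z^{\beta_*-10^{-5}}.\tag{6}$$
Restrict to $Z^d/2<Nu\le Z^d$, where $0\le d\le h+o(1)$. Put $T=Z^{\varepsilon/(A_0+2)}$.

### One majorant

Define $c=c(u)$ by letting $Z^c$ be the maximum of $1$ and the following quantities:

- the summands of (M) and (S), under their stated conditions;
- $Z^{-5(r-d)/6}|M_\psi(r,s)|^2$ for $r\ge d$.

The maximum is over both $\psi$, all $J$, all powers of two $1\le Z^r\le Z^2$, and all $s$ with $0\le\Re s\le1$ and $|\Im s|\le T/\varepsilon$. Then
$$\sum_uZ^{c(u)-d}\ll Z^{O(\varepsilon)}.\tag{7}$$
Indeed, by subharmonicity the maximum over $s$ is bounded by an integral over a slightly larger rectangle. So (M) and (S) handle the first kind of quantity. For the second, use
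$$M_\psi(r,s)=\sum_{b\mid a}\mu(b)\psi(b)Nb^{-1/2}M_{\psi\bar\chi_\bullet(a^6)}(r-\log_ZNb,s).$$
Apply Cauchy–Schwarz in $b$ and average over $Na\le Z^{(r-d)/6}$. The elements $ua^6$ are distinct and have norm at most $Z^r$. Hence (M) gives $\sum_u|M_\psi(r,s)|^2\ll Z^{r-(r-d)/6+O(\varepsilon)}$, as required.

### Two parameters attached to $u$

Fix $u$. Among the zeros $\rho=\beta+i\gamma$ of the two entire functions $L(s,\psi)$ with $\beta-\varepsilon|\gamma|/T>\frac12$, choose one maximizing this expression. If there is none, put $\beta=\frac12$ and $\gamma=0$. Set $\delta=2\beta-1$. Note that $|\gamma|\le T/(2\varepsilon)$.

By maximality, neither function vanishes where $\Re s>\beta+\varepsilon$ and $\Im s$ is within $T$ of $0$ or $\gamma$. The usual Borel–Carathéodory and three-circles argument gives $L,\ 1/L,\ L'/L\lesssim1$ where $\Re s\ge\beta+2\varepsilon$ and $\Im s$ is within $T/2$ of $0$ or $\gamma$. Mellin inversion then yields
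$$|M_\psi(r,s)|^2,\ |S_\psi(r,s)|^2\ll Z^{\delta r+O(\varepsilon)},\qquad|Q_i(u)|^2\lesssim P_0^{\delta+4\varepsilon},\tag{8}$$
for $0\le\Re s\le1$ and $\Im s$ within $T/4$ of $0$ or $\gamma$. By the functional equation, the sums $S_\psi(r,s)$ with $r>2$ are negligible.

Write $\prod_i\max(1,|Q_i|)^2=P^{\alpha'}$ and put $\alpha=\min(\alpha',\delta)$. By (8), $\alpha'\le\alpha+O(\varepsilon)$. Selecting the largest factors, and discarding any with $|Q_i|<1$, shows:
$$\text{for each }0\le z_0\le\ell\text{ there is }J\text{ with }z\le z_0\text{ and }|Q_J|^2\ge Z^{\alpha z_0-\varepsilon}.\tag{9}$$

Put
$$a_1=\delta-\alpha/2,\qquad a_2=2(\delta-\alpha\theta),\qquad a_3=5/6-\delta.$$
If $0<\delta<5/6$, define $\xi$ and $x_i=\xi/a_i$ by $x_1+x_2+x_3=\frac12$. Otherwise put $\xi=x_1=x_2=0$ and $x_3=\frac12$. Since $2a_1\le a_2\le4a_1$, we have $x_1\le\frac25$ and $x_2\le\frac16$.

If $d(\frac12-x_2)\le r\le d/2$, then $z_0=\theta(d-2r)$ lies in $[0,\ell]$. Using (9) for these $r$, and $J=\varnothing$ for larger $r$, we get
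$$|S_\psi(r,s)|^4Z^{\alpha\theta(d-2r)}\ll Z^{c+O(\varepsilon)}\qquad\text{for } r\ge d(\tfrac12-x_2).\tag{10}$$

**Lemma 5.** $c\ge d(\delta-\xi)-O(\varepsilon)$.

*Proof.* We may assume $\delta>0$, so that $L(\rho,\psi)=0$ for one of the two $\psi$. Put $X=Z^{d(1+x_3)}$. Let $\Phi$ be smooth, equal to $1$ on $[0,4]$ and to $0$ on $[8,\infty)$. With $Z^r,Z^{r'}$ running over powers of two,
$$\sum_{Z^r\le16X}\ \sum_{Z^{r'}}\ \sum_{n,n'}\frac{\mu(n)\psi(nn')}{N(nn')^\rho}V\Big(\frac{Nn}{Z^r}\Big)V\Big(\frac{Nn'}{Z^{r'}}\Big)=0 .$$
Inserting $\Phi(N(nn')/X)$ makes this sum equal to $1$, by Möbius inversion. Inserting $1-\Phi$ therefore makes it $-1$, and leaves only blocks with $Z^{r+r'}\ge X$.

The factor $1-\Phi$ is identically $1$ on such a block unless $Z^{r+r'}\asymp X$, and there we remove it by Mellin inversion. We obtain $r,r'$ and $s=\rho+it$ with $|t|\le T/4$ such that
$$r\le d(1+x_3)+o(1),\qquad r+r'\ge d(1+x_3),\qquad|M_\psi(r,s)S_\psi(r',s)|^2\ge Z^{\delta(r+r')-o(1)}.$$
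By (8), this forces both $|M_\psi|^2\ge Z^{\delta r-O(\varepsilon)}$ and $|S_\psi|^2\ge Z^{\delta r'-O(\varepsilon)}$. There are three cases, in which I suppress $O(\varepsilon)$.

- If $r'\ge d(\frac12-x_2)$, then (10) gives $c\ge\delta d-a_2(d/2-r')\ge d(\delta-\xi)$.
- If $r\ge d$, the definition of $c$ gives $c\ge\delta d-a_3(r-d)\ge d(\delta-\xi)$.
- Otherwise $d>r\ge d(1-x_1)\ge3d/5$. Then $z_0=(d-r)/2\le d/5<\ell$ satisfies both conditions in (M). So (9) gives $c\ge\delta d-a_1(d-r)\ge d(\delta-\xi)$. ∎

**Lemma 6.** *Let $y=\alpha\theta/2$ and $|t|\le T/4$. Then $|L(\frac12+y+it,\bar\chi_\bullet(u))|^4\ll Z^{c-\alpha\theta d+O(\varepsilon)}$.*

*Proof.* The dyadic block of length $Z^r$ has modulus $Z^{-ry}|S_\psi(r,\frac12+y+it)|$. So it suffices to extend (10) to $r<d(\frac12-x_2)$. There (8) bounds the exponent of its left side by $\delta d-a_2(d/2-r)\le d(\delta-\xi)$, up to $O(\varepsilon)$. Apply Lemma 5. ∎

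### Proof of (6)

In (2), move $w$ to $\Re w=\frac12-y$. Truncate to $|\Im w|,|\Im s|\le T/4$ and move $s$ to $\Re s=\beta+2\varepsilon$. The errors are negligible because $\widehat V$ and $\widehat W$ decay rapidly.

Since $y\le\delta/9$, Lemma 2 applies. On this contour $1/L(s,\eta\bar\chi_\bullet(u))\lesssim1$, and the functional equation gives
$$L(w,\chi_\bullet(u))\ll T(N\operatorname{rad}u)^y|L(1-w,\bar\chi_\bullet(u))|.$$
Also $\sum_aNa\ll Z^{(h-d)/3}$. By Lemma 6, the contribution of $u$ is
$$\ll Z^{(h-d)/3+\beta+dy+(c-\alpha\theta d)/4+O(\varepsilon)}\,Y^{1/2-y}P^{(1+\alpha)/2}=YPU^{1/6}Z^{c-d}Z^{\mathcal E+O(\varepsilon)},$$
where
$$\mathcal E=\frac{2d-h}3+\frac{1+\ell+\delta+\ell\alpha}2+\frac{\alpha\theta(d-2h+4\ell)}4-\frac{3c}4 .$$
By (7), it remains to bound $\mathcal E$.

If $0<\delta<5/6$, Cauchy–Schwarz gives
$$1=\Big(\frac12+\frac16+\frac13\Big)^2\le\Big(\frac{a_1}4+\frac{a_2}{36}+\frac{a_3}9\Big)\Big(\frac1{a_1}+\frac1{a_2}+\frac1{a_3}\Big).$$
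The last factor is $1/(2\xi)$. Hence
$$\xi\le\frac{7\delta}{72}-\alpha\Big(\frac1{16}+\frac\theta{36}\Big)+\frac5{108}.$$
The right side is always positive, so this also holds when $\xi=0$.

Insert this bound and Lemma 5 into $\mathcal E$. The coefficient of $d$ becomes
$$\frac{101}{144}-\frac{65\delta}{96}-\alpha\Big(\frac3{64}-\frac{11\theta}{48}\Big),$$
which is positive because $0\le\alpha\le\delta\le1$ and $\theta\ge\frac16$. So we may take $d=h$. Up to $O(\varepsilon)$,
$$\mathcal E\le\frac{1+\ell}2+\frac{53h}{144}-\delta\Big(\frac{65h}{96}-\frac12\Big)+\alpha\Big(\frac{13\ell}{18}-\frac{185h}{1728}\Big)+\alpha\Big(\frac29-\theta\Big)\Big(\frac{13h}{48}-\ell\Big).$$
With $\ell=0.167$ and $h=19/24$, this reads
$$\mathcal E\le0.874877\ldots-(0.03602\ldots)\delta+(0.03585\ldots)\alpha+(0.0474\ldots)\alpha\big(\tfrac29-\theta\big).$$
Now $\alpha\le\delta\le1$ and $\frac29-\theta\le\max(0,\beta_*-\frac78)$. Therefore, again up to $O(\varepsilon)$,
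$$\mathcal E\le0.87488+\max(0,\beta_*-\tfrac78)\le\beta_*-3\cdot10^{-5}.$$
Taking $\varepsilon$ small and summing over the dyadic ranges proves (6).

## 6. The principal terms and the end of the proof

Let $I_0=I-I_1$ be the part of (2) with $H=a^6$. Apply Mellin inversion to $V(NH/U)$, with variable $z$, and sum over $a$. This replaces $E_p,\widetilde E_p$ by the sums $\mathbf E_p,\widetilde{\mathbf E}_p$ of their values at $H=p^{6k}$, $k\ge0$, weighted by $q^{-6kz}$.

Work in the region $\Re s\ge\frac56$, $\Re w\ge\frac23$, $\Re z\ge\frac19$. For $k\ge1$ the table gives $E_p^*\ll q^{-1/2}$. Together with (3), this yields
$$\mathbf E_p=\frac{1-\eta(p)q^{-s}}{(1-q^{-w})(1-q^{-6z})}\big(1+O(q^{-7/6})\big),$$
$$\widetilde{\mathbf E}_p/\mathbf E_p=-1+O(q^{-1/7})\qquad\text{if also }\Re s\le1.01 .$$
Hence $\prod_p\mathbf E_p=L(w,1)L(6z,1)\mathcal H(s,w,z)/L(s,\eta)$, where $\mathcal H$ is holomorphic and bounded in the region. It has no zeros there, because $\mathcal S$ contains all small primes.

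Move $s,w,z$ to just right of $\beta_*,1,\frac16$ respectively. On the $s$-line, $1/L(s,\eta)$ grows at most polynomially, again by Borel–Carathéodory. Next move $w$ to $\Re w=\frac23$, and in the residue at $w=1$ move $z$ to $\Re z=\frac19$. The shifted integrals save $Y^{1/3}$ and $U^{1/18}$, both of which exceed $P_0^{1/7}$. The double residue gives
$$I_0=c_0\,\Pi\,YU^{1/6}\Big(\mathcal F(Z)+O\big(Z^{\beta_*+o(1)}P_0^{-1/7}\big)\Big),$$
$$\mathcal F(Z)=\frac1{2\pi i}\int_{(2)}\widehat W(s)\frac{\mathcal H(s,1,1/6)}{L(s,\eta)}Z^s\,ds .$$
Here $c_0\ne0$ is a constant, and $\Pi=\prod_i\sum_pV_i(q/P_0)\asymp P/(\log Z)^K$ by the prime ideal theorem.

Comparing with (5) and (6), we find for $Z\ge1$ that
$$\mathcal F(Z)\ll Z^{\beta_*-\sigma},\qquad\sigma=\tfrac12\min\Big(\beta_*-B,\ 10^{-5},\ \frac\ell{7K}\Big).$$
The number $\sigma>0$ does not depend on $\eta$ or $W$.

Shifting the contour to the right shows that $\mathcal F(Z)$ decays faster than any power as $Z\to0$. So $\int_0^\infty\mathcal F(Z)Z^{-s-1}dZ$ continues $\widehat W(s)\mathcal H(s,1,\frac16)/L(s,\eta)$ holomorphically to $\Re s>\beta_*-\sigma$.

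By the definition of $\beta_*$, some $L(s,\eta)$ has a zero $\rho$ in that half-plane. Take this $\eta$ and $W(y)=V(y)y^{-\rho}$. Then $\widehat W(\rho)>0$, so the quotient has a pole at $\rho$. This contradiction proves $\beta_*\le B$.

Finally, let $\chi$ be a Dirichlet character and $\chi_{-3}$ the quadratic character modulo $3$. Up to finitely many Euler factors, $L(s,\chi)L(s,\chi\chi_{-3})$ is the Hecke $L$-function of $\chi\circ N$. Both factors are holomorphic away from $s=1$, and neither vanishes at $s=1$. Hence $L(s,\chi)\ne0$ for $\Re s>B$. ∎
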